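\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theoremho}{Main Theorem}

\newcommand{\sus}{\subseteq}
\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\spn}{sp}
\newcommand{\PP}{{\bf P}}
\newcommand{\CC}{{\bf C}}
\newcommand{\go}{{\mathcal O}}
\newcommand{\gK}{{\mathcal K}}
\newcommand{\gP}{{\mathcal P}}
\newcommand{\gD}{{\mathcal D}}
\newcommand{\pd}{\partial}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\parg}{\par\vskip 2mm\refstepcounter{theorem}\noindent{\bf\thetheorem}\hskip 2.5mm}

\begin{document}

\title[Common factors and the generic initial space]
{Common factors deducible from a part of the generic initial space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a space of forms in $x_1,\ldots,x_s$ and let $W$ be the span of
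$x_1,\ldots,x_r$, where $r\geq 3$. Fl{\o}ystad proved that $V$ has a common
factor of degree $m$ if its revlex generic initial space equals $W^nx_1^m$.
We assume only that the generic initial space contains $W^nx_1^m$. For every
bound on the number of further monomials, and for all $m,n,r,s$, we find the
exact degree of the common factor that is forced on some subspace of $V$ with
the same property.

As an application we answer a question of Fl{\o}ystad and Stillman.
\end{abstract}

\maketitle

\section*{Introduction}

The shape of a generic initial ideal can force geometric properties on the
ideal it comes from, and this already happens in a single degree. Let
$S=k[x_1,\ldots,x_s]$, where $k$ has characteristic zero. For a subspace
$V\sus S_d$ let $\gin V$ be its generic initial space for the reverse
lexicographic order. Let $W=(x_1,\ldots,x_r)\sus S_1$, where $s\geq r\geq 3$,
and let $m,n\geq 1$. The main theorem of Fl{\o}ystad \cite{Fl} says that if
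$\gin V=W^nx_1^m$, then $V=W_np$ for a form $p\in S_m$ and a subspace
$W_n\sus S_n$.

Fl{\o}ystad and Stillman \cite{FS} generalized this to base loci of any
codimension. In codimension one their theorem gives the common factor as soon
as $\gin V$ is divisible by $x_1^m$ and contains $x_1^mx_2^{n-1}x_3$. Recently
Kuzmanovski \cite{Ku} related the shape of $\gin V$, in large degree, to the
length of a regular sequence in $V$. These results concern the base locus of
all of $V$. They do not detect $p$ once a general form has been added to
$W_np$. Fl{\o}ystad and Stillman ask, in three variables, whether the subspace
$W^np$ is still forced when $\gin V$ consists of $W^nx_1^m$ and one more
monomial, at least for large $n$. They leave open the case $m=n=2$.

We solve this problem for any number of extra monomials and any number of
variables. Call $V\sus S_{n+m}$ {\it admissible} if
\[ \gin V\supseteq W^nx_1^m . \]
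Its {\it excess} is the number of monomials in $x_1,\ldots,x_r$ which lie in
$\gin V$ but not in $W^nx_1^m$. So the excess is at most $\dim V-\dim W^n$,
with equality if $s=r$.

Let $D_j=\binom{j+r-3}{j}$ be the number of monomials of degree $j$ in $r-2$
variables, with $D_j=0$ for $j<0$. For $c\geq 0$ put
\[
\mu(c)=\min\Big\{\sum_{i=0}^{c}D_{n+1-i},\
\sum_{i\geq 1,\ (c+2)\nmid i}D_{n+1-i}\Big\}\qquad\text{if } r\geq 4,
\]
\[
\mu(c)=\begin{cases}\min\{c+1,n\}&\text{for } c<2n\\
n+1&\text{for } c\geq 2n\end{cases}\qquad\text{if } r=3,
\]
and then
\[
M(c)=\begin{cases}
\mu(c)&\text{if } s=r,\\
\min\{\mu(c),r-1\}&\text{if } s>r \text{ and } c=0,\\
\min\{\mu(c),r\}&\text{if } s>r \text{ and } c\geq 1.
\end{cases}
\]

\begin{theoremho} Let $0\leq c<m$.
\begin{itemize}
\item[a.] Every admissible $V\sus S_{n+m}$ of excess less than $M(c)$ has an
admissible subspace with a common factor of degree at least $m-c$.
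In particular, if the excess is less than $M(0)$, then $V\supseteq W_np$ for
some nonzero $p\in S_m$ and some $W_n\sus S_n$ with $\gin W_n=W^n$.
\item[b.] The bound is always sharp. There is an admissible $V$ of dimension
$\dim W^n+M(c)$ such that no admissible subspace has a common factor of degree
at least $m-c$.
\end{itemize}
\end{theoremho}

The theorem of \cite{Fl} is the case $c=0$, $\dim V=\dim W^n$. As an
illustration take $s=r=4$ and $n=2$, so that $\dim W^n=10$. An admissible
space of dimension at most $13$ contains some $W^2p$. In dimensions $14$ and
$15$ one may lose one and two degrees of the factor, and in dimension $16$ no
factor is forced. For $s=r=3$ an excess $e<n$ costs at most $e$ degrees, the
excess $n$ costs at most $2n$, and with excess $n+1$ no factor is forced. Thus
the question of Fl{\o}ystad and Stillman has a negative answer. We show,
however, that for each $n\geq 2$ there is only one exception, up to a common
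factor and a change of coordinates.

\vskip 2mm
The proof starts from the method of Green and Fl{\o}ystad in \cite{Fl}. If
$s=r$ and $h=\sum t_ix_i$, then $V$ is admissible exactly when it contains a
family of forms $h^np(x,t)$, and such a family may be differentiated with
respect to the $t_i$. The problem is to bound from below the dimension of the
span of this family. The new step is to regard $p(x,t)$ as a differential
operator whose image is this span. We bound the kernel by expanding its
elements along a general line. In four or more variables the leading terms are
sections of vector bundles on the line, whose degrees we estimate. In three
variables they form a ramified linear series, and we use its Wronskian.

For $t=\bar x$ the dimension in question is the rank of the Hermitian
polynomial $\|x\|^{2n}p(x,\bar x)$. In that setting the first lower bound,
$\dim S_n$, is due to Huang \cite{Hu} for $n=1$ and to D'Angelo and Lebl
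\cite{DL} in general. For $n=1$ the gap between the ranks $s$ and
$s+\mu(0)=2s-2$ is familiar from the linearity theorem for proper maps of
balls \cite{Fa,Hu}.

\vskip 2mm
Section 1 contains basic facts. In section 2 we state the dimension bound and
introduce the differential operator. The bound is proved in section 3 for four
or more variables and in section 4 for three. Sections 5 and 6 prove the Main
Theorem for $s=r$ and $s>r$. Section 7 treats the question of Fl{\o}ystad and
Stillman.

\section{Basic facts}

\parg\label{basic}
We use the following standard facts, see \cite[Chapter 15]{Ei}, \cite{Gr} and
\cite[section 2]{Fl}. The space $\gin V$ is strongly stable, it is unchanged by
field extensions, and $\gin(gV)=x_1^{\deg g}\gin V$ for a form $g\neq0$. Write
$V_\La$ for the restriction of $V$ to a linear subspace $\La\sus\PP^{s-1}$.
If $\La$ is general of dimension $j-1$ and $h$ is a general linear form, then
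\begin{equation}\label{revlex}
\gin V_\La=\gin V\cap k[x_1,\ldots,x_j],\qquad
\dim(V:h^a)=\dim(\gin V:x_s^a).
\end{equation}
Taking $j=r$ we see that $V$ is admissible if and only if $V_\La$ is, and that
they have the same excess. For $j\geq 2$ the greatest common divisors of $V$
and $V_\La$ have the same degree, because $\La$ meets a given subset of
codimension two in codimension at least two.

In these statements a general subspace may be replaced by the {\it generic}
one, defined over the function field of the Grassmannian.

\parg Put $\mu_\infty=D_0+\cdots+D_n$. Since $D_j$ is nondecreasing, so is
$\mu(c)$. Moreover $\mu(c)\leq\mu_\infty$ and $1\leq\mu(0)<\mu_\infty$.

\parg From now on $h=\sum_{i=1}^st_ix_i$ and $K=k(t_1,\ldots,t_s)$, and
$V_K=V\otimes_kK$. A {\it biform} is a nonzero polynomial $P(x,t)$ which is
homogeneous in each set of variables. Let $\spn(P)\sus S$ be the span of its
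coefficients as a polynomial in $t$. This is also the span of the forms
$P(x,t)$ for $t\in k^s$, and it is unchanged if $P$ is multiplied by a nonzero
polynomial in $t$. Its dimension is the rank of the coefficient matrix of $P$,
and so is symmetric in $x$ and $t$. The greatest common divisor of
$\spn(h^np)$ is the largest factor of $p$ lying in $S$.

\begin{lemma}\label{adm} Let $s=r$ and $V\sus S_{n+m}$.
\begin{itemize}
\item[1.] $V$ is admissible if and only if $V\supseteq\spn(h^np)$ for some
biform $p$.
\item[2.] If $\dim(V_K:h^n)\geq 2$, then
$\gin V\supseteq x_1^{m-1}(x_1,x_2)S_n$, and the excess is at least
$\mu_\infty$. This applies if $h$ divides a biform $p$ as in 1.
\item[3.] If $\dim(V_K:h^n)=1$ and $p$ is as in 1, then every admissible
subspace of $V$ contains $\spn(h^np)$.
\end{itemize}
\end{lemma}

\begin{proof}
By (\ref{revlex}) and strong stability, $V$ is admissible if and only if
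$V_K:h^n\neq0$. Clearing denominators in an element of this space and taking a
homogeneous part in $t$ gives 1. In case 3 any two such biforms are
proportional over $K$, and so give the same span.

In case 2 the space $\gin V$ contains $x_1^{m-1}x_2x_s^n$, and strong
stability gives the inclusion. The space $x_1^{m-1}(x_1,x_2)S_n$ has
$\mu_\infty$ monomials outside $x_1^mS_n$. If $h$ divides $p$, then $\gin V$
contains $x_1^{m-1}x_s^{n+1}$, so $\gin V:x_s^n$ contains $x_1^{m-1}S_1$.
\end{proof}

The next lemma is the differentiation argument of \cite[Lemma 4.3]{Fl}.

\begin{lemma}\label{diff}
Let $A$ be a graded quotient ring of $S$ and $B\sus A_d$ a subspace. If
$\sigma\in A_K$ and $h^a\sigma\in B_K$, then $\sigma S_a\sus B_K+hA_K$.
\end{lemma}

\begin{proof}
The derivations $\pd/\pd t_i$ preserve $B_K$. For $|J|=a$ we have
$\pd^a(h^a\sigma)/\pd t^J\equiv a!\,x^J\sigma$ modulo $h$.
\end{proof}

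\begin{lemma}\label{colon}
Let $V\sus S_{n+m}$ and let $\Ga$ be the generic subspace of dimension $r-2$,
with coordinate ring $R$. Suppose that $\dim V_\Ga\leq\dim R_n+e$ and that
$C=\{f\in R_m\,|\,fR_n\sus V_\Ga\}$ is nonzero, with greatest common divisor
of degree $m-\delta$. Then
\[ D_n+D_{n-1}+\cdots+D_{n-\delta+1}\leq e .\]
If equality holds, $V$ has a common factor of degree at least $m-\delta$.
\end{lemma}

\begin{proof}
If $\delta>0$, two general elements of $C$ become coprime forms of degree
$\delta$ after division by $\gcd C$. Hence
$\dim CR_n\geq 2\dim R_n-\dim R_{n-\delta}$, and this also holds for
$\delta=0$. This gives the inequality. Equality forces $V_\Ga=CR_n$, and we
apply \ref{basic}.
\end{proof}

\section{Biforms as differential operators}

Sections 2, 3 and 4 prove the following.

\begin{theorem}\label{rank}
Let $s=r$. Let $p$ be a biform of degree $m\geq1$ in $x$ which has no
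nonconstant factor in $S$. Then
\[ \dim\spn(h^np)\geq\dim S_n+\mu(m-1). \]
\end{theorem}

Put $e=\dim\spn(h^np)-\dim S_n$ and let $l\geq1$ be the degree of $p$ in $t$.
The coefficients of $p$ generate a field which embeds in $\CC$, so we may take
$k=\CC$. By lemma \ref{adm} we may assume that $h$ does not divide $p$.

\parg\label{divisor}
Let $I=\{h=0\}$ be the variety of pairs consisting of a point of $\PP^{s-1}$
and a hyperplane through it. Write
\[ p|_I=G\cdot q, \]
where $G\in S$ is a form and no component of the divisor $\Sigma$ of $q$ is
the preimage of a hypersurface in $\PP^{s-1}$. Put
\[ \alpha=\deg G,\qquad \beta=m-\alpha. \]
Then $q$ is a nonzero section of $\go_I(\beta,l)$, and $\beta\geq 0$.

\parg Choose $x_1$ not dividing $G$, and pass to the affine chart $x_1=1$.
Substituting $t_1=h-\sum_{j\geq2}t_jx_j$ we get
\[ p=\sum_{i=0}^lh^i\,p_i(x_2,\ldots,x_s;t_2,\ldots,t_s), \]
where $p_i$ is homogeneous of degree $l-i$ in $t$. This decomposition is
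compatible with affine changes of coordinates. Define
\[ \gP=\sum_{i=0}^l\frac{(n+i)!}{n!}\,p_i(x,\pd), \]
where $t_j$ is replaced by $\pd_j=\pd/\pd x_j$ and the coefficients stand on
the left. Then
\[ \gP(h^{n+l})=\frac{(n+l)!}{n!}\,h^np .\]
Let $N$ be the space of polynomials of degree at most $n+l$ in
$x_2,\ldots,x_s$. It is spanned by the powers $h^{n+l}$ for $t\in\CC^s$, so
$\gP(N)=\spn(h^np)$. With $E=\ker(\gP|_N)$ we get
\begin{equation}\label{codim}
\dim N-\dim E=\dim S_n+e.
\end{equation}

Let $G_i\in\CC[x_2,\ldots,x_s]$ be the greatest common divisor of all
coefficients of $p_0,\ldots,p_i$ as polynomials in $t$. Then $G_0=G$, and
$G_l=1$ by hypothesis. For $1\leq i\leq l$ put
\[ g_i=G_{i-1}/G_i,\qquad \sigma_i=p_i/G_i. \]
Then $g_i$ and $\sigma_i$ are coprime, and $\sum\deg g_i=\alpha$.

\parg\label{general}
Let $L$ be the line $x_3=\cdots=x_s=0$. For a polynomial $f$ in
$x_2,\ldots,x_s$ and $t_2,\ldots,t_s$, let $f^\circ$ be the result of setting
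all variables except $x_2,t_3,t_4$ equal to zero. (If $s=3$, omit $t_4$ here
and $x_4$ below.) After a general affine change of coordinates the following
hold.
\begin{itemize}
\item[1.] $\deg g_i^\circ=\deg g_i$, and at each root of $g_i^\circ$ the form
$\sigma_i^\circ$ in $t_3,t_4$ is nonzero.
\item[2.] If $s\geq4$, let $\Pi$ be the pencil of hyperplanes
$t_3x_3+t_4x_4=0$. For no point $x$ of the projective line $L$ does $q$ vanish
identically on $\{x\}\times\Pi$.
\end{itemize}
To see this, recall that a general translate of a curve in a homogeneous
variety misses a given subset of codimension two \cite{Kl}. The equality of
degrees in 1 holds for a general direction of $L$. For the rest of 1, apply
this fact to the curve $L\times\{x_3=0\}$ and the subset $g_i=\sigma_i=0$ of
$I$.

For 2, consider the variety of pairs $(x,\Pi)$, where $\Pi$ is a pencil of
hyperplanes through $x$. The points $x$ whose whole fibre in $I$ lies in
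$\Sigma$ have codimension at least two. Over any other point the fibre of
$\Sigma$ is a hypersurface in $\PP^{s-2}$, and the lines on it have
codimension at least two among all lines. So the pairs with
$\{x\}\times\Pi\sus\Sigma$ have codimension at least two, and a general curve
$L\times\{\Pi\}$ misses them.

\parg Give $x_2$ weight $0$, give $x_3,x_4$ weight $2$, and give
$x_5,\ldots,x_s$ weight $1$. The {\it leading form} $F^*$ of a nonzero
polynomial $F$ is its part of lowest weight. The leading forms of the elements
of $E$ span a subspace of $N$ of the same dimension as $E$.

\begin{lemma}\label{lead}
For $0\neq F\in E$ we have $q^\circ(x_2,\pd)F^*=0$, and
$\sigma_i^\circ(x_2,\pd)F^*$ is divisible by $g_i^\circ$ for $1\leq i\leq l$.
\end{lemma}

\begin{proof}
Let $\gP_i$ be the sum of the terms of $\gP$ with index at least $i$. It lowers
weights by at most $2(l-i)$, and the part which lowers them by exactly this
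amount is a nonzero constant times $p_i^\circ(x_2,\pd)$. So, up to a nonzero
constant, $p_i^\circ(x_2,\pd)F^*$ is either zero or the leading form of
$\gP_iF$.

For $i=0$ we have $\gP_0F=0$ and $p_0^\circ=G^\circ q^\circ$, which gives the
first claim. For $i\geq 1$ the polynomial $\gP_iF=(\gP_i-\gP)F$ is divisible
by $G_{i-1}$. Hence $G_i^\circ\sigma_i^\circ(x_2,\pd)F^*$ is divisible by the
leading form $G_{i-1}^\circ=G_i^\circ g_i^\circ$.
\end{proof}

\section{Four or more variables}

Assume $s\geq4$ and let $B_\nu=\CC[x_3,x_4]_\nu$. A nonzero form of degree
$j\leq\nu+1$ in $\pd_3,\pd_4$ maps $B_\nu$ onto $B_{\nu-j}$, since the dual
map is a multiplication. Its kernel therefore has dimension $j$.

Let $b\geq0$ and $\nu=l-1+b$, so that $\dim B_{\nu-l}=b$. By \ref{general} the
operator $q^\circ$ gives a surjection of vector bundles
\[ B_\nu\otimes\go_L\longrightarrow B_{\nu-l}\otimes\go_L(\beta). \]
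Its kernel $\gK_b'$ has rank $l$ and degree $-\beta b$. Let
$\gK_b\sus\gK_b'$ be the subsheaf defined by the divisibility conditions of
lemma \ref{lead}. The two sheaves agree away from the roots of the
$g_i^\circ$.

\begin{lemma}\label{length}
The quotient $\gK_b'/\gK_b$ has length at least $\alpha$.
\end{lemma}

\begin{proof}
Fix a point of the affine part of $L$, with local ring $\go$ and uniformizer
$\pi$. Write the stalk of the quotient as
$\bigoplus_{i=1}^l\go/(\pi^{\lambda_i})$, where
$\lambda_1\geq\cdots\geq\lambda_l\geq0$. Let $j_i$ be the order of $g_i^\circ$
at the point, and suppose $j_i>0$. Then $\sigma_i^\circ$ maps the stalk of the
quotient to $B_{\nu-l+i}\otimes\go/(\pi^{j_i})$.

At the point, $\sigma_i^\circ$ is a nonzero form of degree $l-i$ in
$\pd_3,\pd_4$. Its kernel in $B_\nu$ has dimension $l-i$, so it has rank at
least $i$ on the $l$-dimensional fibre of $\gK_b'$. By Nakayama's lemma the
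stalk of the quotient maps onto $(\go/(\pi^{j_i}))^i$. Hence
$\lambda_i\geq j_i$. Now sum over $i$ and over the points.
\end{proof}

\begin{prop}\label{four} We have
\[ e\geq\sum_{i\geq0}D_{n+1-i}-\sum_{i\geq0}D_{n+1-\alpha-i(\beta+1)}. \]
\end{prop}

\begin{proof}
The space $N$ is the direct sum of the blocks
\[ u\cdot B_\nu\cdot\CC[x_2]_{\leq a}\cong H^0(B_\nu\otimes\go_L(a)), \]
where $u$ is a monomial in $x_5,\ldots,x_s$ and $a+\nu+\deg u=n+l$. The linear
conditions of lemma \ref{lead} respect this decomposition. We count them only
in the blocks with $\nu=l-1+b$, $b\geq0$. These are indexed by the triples
$(a,b,u)$ with $a+b+\deg u=n+1$, and in such a block the solutions form the
space $H^0(\gK_b(a))$.

Write $\gK_b=\bigoplus_{i=1}^l\go_L(-c_i)$. Then $c_i\geq0$, since $\gK_b$ is
a subsheaf of a trivial bundle, and $\sum c_i\geq\alpha+\beta b$ by lemma
\ref{length}. The codimension of $H^0(\gK_b(a))$ in the block is
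\[ (a+1)b+\sum_{i=1}^l\min\{a+1,c_i\}\ \geq\
(a+1)b+\min\{a+1,\alpha+\beta b\}. \]
The sum of $(a+1)b$ over all triples is the coefficient of $z^{n+1}$ in
$z/(1-z)^s$, which is $\dim S_n$. So (\ref{codim}) gives
\[ e\geq\sum_{(a,b,u)}\min\{a+1,\alpha+\beta b\}. \]

The right side counts the quadruples $(w,a,b,u)$ with $0\leq w\leq a$ and
$w<\alpha+\beta b$. Given $w$, let $b(w)$ be the least $b\geq0$ satisfying the
last inequality, if there is one. Then $w$ occurs in $D_{n+1-w-b(w)}$
quadruples. As $w$ varies, $w+b(w)$ runs once through all nonnegative integers
which are not of the form $\alpha+i(\beta+1)$ with $i\geq0$. The proposition
follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{rank} for $s\geq4$]
The function $j\mapsto D_j$ is convex on ${\bf Z}$, because its second
difference is the Hilbert function of a polynomial ring in $s-4$ variables.
With $\beta=m-\alpha$, the second sum in proposition \ref{four} is therefore a
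convex function of $\alpha\in\{0,\ldots,m\}$. So the bound is smallest at
$\alpha=m$ or at $\alpha=0$. Its values there are the two sums defining
$\mu(m-1)$.
\end{proof}

\section{Three variables}

Assume $s=3$ and write $z=x_2$, $y=x_3$. Every component of $\Sigma$ dominates
$\PP^2$. Call it {\it horizontal} if it also dominates the dual plane.

\begin{lemma}\label{horizontal}
Let $\Sigma_0$ be a horizontal component of $\Sigma$, of multiplicity
$\kappa$.
\begin{itemize}
\item[1.] We have $e\geq(n+1)/2$. If $\kappa\geq2$, then $e\geq n+1$.
\item[2.] Let $\kappa=1$. Choose affine coordinates in which a general point of
$\Sigma_0$ consists of the origin and the line $y=0$. If
$0\neq F=y^{l-1}f\in E$, then $f(z,0)$ is nonzero and has even order at $z=0$.
\end{itemize}
\end{lemma}

\begin{proof}
At a general point $\Sigma_0$ is \'etale over both planes and meets no other
component of the divisor of $p|_I$. Locally it is then a field of lines on an
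open subset of $\CC^2$. The integral curves have no inflection points there,
since their Gauss maps are immersions. Choose analytic coordinates $(\xi,u)$
such that $u$ is constant on these curves, and write
\[ \gP=\sum_{a+b\leq l}c_{ab}\,\pd_\xi^a\pd_u^b. \]
The principal symbol of $\gP$ is $p_0=p|_I$. Hence $c_{a,l-a}$ is identically
zero for $a<\kappa$, while $c_{\kappa,l-\kappa}$ does not vanish. Let $\omega$
be the largest value of $a+2b$ for which $c_{ab}$ is not identically zero. If
$\kappa=1$, then $\omega=2l-1$, attained only by $(a,b)=(1,l-1)$. If
$\kappa\geq2$, then $\omega\leq2l-2$.

Take as origin a point where some $c_{ab}$ with $a+2b=\omega$ is nonzero. For
$\kappa=1$ the given point will do. Let $y=0$ be the tangent to the integral
curve there. In this proof give $z$ weight $1$ and $y$ weight $2$. After
translating and scaling the coordinates, the leading forms of $\xi$ and $u$
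are $z$ and $y-z^2$. On leading forms $\pd_\xi$ and $\pd_u$ therefore induce
the commuting operators
\[ X=\pd_z+2z\pd_y,\qquad Y=\pd_y, \]
and the leading forms of the elements of $E$ are killed by
\[ \gD=\sum_{a+2b=\omega}c_{ab}(0)X^aY^b. \]

For 2, we have $\gD=cXY^{l-1}$ with $c\neq0$. The leading form $F^*$ is
divisible by $y^{l-1}$, so $Y^{l-1}F^*$ is nonzero. It is weighted homogeneous
and killed by $X$, so it is a multiple of some $(y-z^2)^w$ by a constant.
Putting $y=0$ shows that $f(z,0)$ has order $2w$.

For 1, note that $X$ and $Y$ preserve $N$. With $\Phi=\gD(y^{n+l})$ we get
\[ \dim S_n+e=\dim N-\dim E\geq\dim\gD(N)\geq\dim\CC[X,Y]\Phi. \]
Give $X$ weight $1$ and $Y$ weight $2$. For $a+b\leq j$, the term of
$X^aY^b(z^iy^j)$ with the lowest power of $y$ is a nonzero multiple of
$z^{i+a}y^{j-a-b}$. A nonzero weighted homogeneous $Q\in\CC[X,Y]$ has only one
term of largest degree $a+b$. So if this degree is at most $j$, then $Q$ kills
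no nonzero multiple of $y^j$. It follows first that $\Phi$ is a nonzero
multiple of $y^n$, and then that its annihilator in $\CC[X,Y]$ has no nonzero
element of weight at most $n$.

In the coordinates $z,\,y-z^2$ the operators $X,Y$ are the partial
derivatives. So the annihilator of $\Phi$ is a Gorenstein ideal of codimension
two, and hence a complete intersection \cite[Chapter 21]{Ei}. Let
$w_1,w_2\geq n+1$ be the weights of its generators. The quotient has Hilbert
series
\[ \frac{(1-T^{w_1})(1-T^{w_2})}{(1-T)(1-T^2)} . \]
So its dimension is $w_1w_2/2$, and $w_1+w_2-3$ equals the weight
$2n+2l-\omega$ of $\Phi$. Thus
\[ \binom{n+2}{2}+e\geq\frac{(n+1)(n+2+2l-\omega)}{2}, \]
that is, $e\geq(n+1)(2l-\omega)/2$. This proves 1.
\end{proof}

\begin{prop}\label{three}
If $e\leq n$, then $\alpha+\beta(n+1-e)/2\leq e$.
\end{prop}

\begin{proof}
Let $L=\{y=0\}$ be general, as in \ref{general}. For $1\leq i\leq l$ put
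\[ A_i=\{f(z,0)\,|\,y^{l-i}f\in E\}\sus\CC[z]_{\leq n+i}, \]
and let $e_i$ be the codimension of $A_i$ in $\CC[z]_{\leq n+i}$. By lemma
\ref{lead}, no nonzero element of $E$ is divisible by $y^l$. So
$\dim E=\sum\dim A_i$, and (\ref{codim}) gives $e=\sum e_i$. In particular
every $A_i$ is nonzero. By lemma \ref{lead} and \ref{general}, the elements of
$A_i$ are divisible by $g_i^\circ$. Hence $e_i\geq\deg g_i$.

We improve this for $i=1$. Let $a=\dim A_1=n+2-e_1$. The Wronskian of a basis
of $A_1/g_1^\circ$ is a nonzero polynomial of degree at most
$a(e_1-\deg g_1)$. By lemma \ref{horizontal} all horizontal components are
reduced. So there are $\beta$ distinct points $x$ in the affine part of $L$
such that $(x,L)$ is a general point of a horizontal component. At each of
them, by the same lemma, the $a$ vanishing orders of $A_1/g_1^\circ$ differ
pairwise by at least two. The Wronskian therefore vanishes there to order at
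least $\sum_{i<a}(2i-i)=\binom a2$. Hence
\[ e_1\geq\deg g_1+\beta(a-1)/2. \]
Add the inequalities for all $i$ and use $a-1\geq n+1-e$.
\end{proof}

\begin{proof}[Proof of theorem \ref{rank} for $s=3$]
If $e\geq n+1$ there is nothing to prove. If $e=n$, proposition \ref{three}
gives $m\leq2n$, so $\mu(m-1)\leq n$. If $e\leq n-1$ it gives
$m=\alpha+\beta\leq e$, and $\mu(m-1)\leq m$.
\end{proof}

\section{The case $s=r$}

The field $k$ is again arbitrary of characteristic zero.

\begin{proof}[Proof of part a]
Let $V$ be admissible of excess less than $\mu(c)$. By lemma \ref{adm} it
contains an admissible subspace $\spn(h^np)$. Write $p=gp'$, where $g\in S$
and $p'$ has no nonconstant factor in $S$. Then
$\spn(h^np)=g\spn(h^np')$. If $p'$ had degree greater than $c$ in $x$, theorem
\ref{rank} would give $\dim V\geq\dim S_n+\mu(c)$. So $\deg g\geq m-c$.
\end{proof}

\parg\label{fields}
The examples for part b come from vector fields. Let $\gamma=c+1$ and let
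$v=\sum v_i\pd_i$, where the $v_i\in S_\gamma$ have no common factor. Then
\[ v(S_{n+1})=\spn\big(h^n\textstyle\sum v_it_i\big) \]
has no common factor, and its dimension is
\[ \dim S_n+\sum_{i\geq0}D_{n+1-i}-\dim\ker(v|_{S_{n+1}}). \]
We use three such fields.

\begin{itemize}
\item[1.] Let $g=x_1^\gamma+x_2^\gamma$ and
$v=(n+1)g\,\pd_1-(\pd_1g)\sum x_i\pd_i$. The coefficients have no common factor
since $g$ and $\pd_1g$ are coprime. The kernel contains
$g\cdot k[x_2,\ldots,x_s]_{n+1-\gamma}$, so the excess is at most
$\sum_{i=0}^cD_{n+1-i}$.

\item[2.] Let $v=x_2^\gamma\pd_1-x_1^\gamma\pd_2$. It kills
$k[x_1^{\gamma+1}+x_2^{\gamma+1},x_3,\ldots,x_s]$, so the excess is at most the
sum of the $D_{n+1-i}$ with $i\geq1$ not divisible by $c+2$.

\item[3.] Let $s=3$ and $n\leq\gamma\leq2n$. Take independent forms
$F,H\in k[x_1,x_2]_{n+1}$, where $F$ is a product of linear forms with exactly
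$\gamma-n+1$ distinct factors. Dividing $\pd_1F,\pd_2F$ by their greatest
common divisor gives coprime forms $\phi_1,\phi_2$ of degree $\gamma-n$. Put
\[ v=(n+1)x_3^n(\phi_2\pd_1-\phi_1\pd_2)+(\phi_1\pd_2H-\phi_2\pd_1H)\,\pd_3. \]
The last coefficient is a nonzero form in $x_1,x_2$, so there is no common
factor. The field kills $F$ and $H+x_3^{n+1}$, so the excess is at most $n$.
\end{itemize}

For every $r$ and $c$ one of these has excess at most $\mu(c)$, and hence
exactly $\mu(c)$ by theorem \ref{rank}.

\begin{proof}[Proof of part b]
With this field put $V=x_1^{m-c-1}v(S_{n+1})$. Its greatest common divisor has
degree $m-c-1$, so it suffices to show that $V$ has no proper admissible
subspace. By lemma \ref{adm} this holds if $\dim(V_K:h^n)=1$.

Suppose this dimension is at least two. By the same lemma
$\mu(c)=\mu_\infty$, so $c\geq1$, and $\gin V=x_1^{m-1}(x_1,x_2)S_n$. By
(\ref{revlex}) we have $V_K:h^{n+1}=0$, so $V_K:h^n$ injects into $S_K/(h)$.
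By lemma \ref{diff} its image lies in the space $C$ of lemma \ref{colon}. Thus
$\delta\geq1$ in that lemma, which applies with $e=D_n$. It gives $\delta=1$
and a common factor of $V$ of degree at least $m-1$. This contradicts
$c\geq1$.
\end{proof}

\section{The case $s>r$}

Let $\Ga\subset\La$ be the generic flag of subspaces of dimensions $r-2$ and
$r-1$. We need to lift a factor from $\La$ to $\PP^{s-1}$, and then to lift
the forms which it divides.

\begin{lemma}\label{glue}
Let $g_\La$ and $f_\Ga$ be nonzero forms on $\La$ and $\Ga$, each defined over
the function field of its own Grassmannian. Then there is a form $g\in S$ such
that $g|_\La$ divides $g_\La$ and $g|_\Ga=\gcd(g_\La|_\Ga,f_\Ga)$ up to a
scalar.
\end{lemma}

\begin{proof}
By taking closures, the two forms define divisors on the varieties of flags
$x\in\La$ and $x\in\Ga$. The variety of flags $x\in\Ga\subset\La$ is a
projective bundle over both, so prime divisors pull back to prime divisors. A
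common component of the two pullbacks is a union of fibres of each projection.
Any two flags with the same point $x$ are joined by a chain of such fibres. So
this component is the preimage of a hypersurface in $\PP^{s-1}$. Let $g$
define the sum of these hypersurfaces, each with the smaller of its two
multiplicities.
\end{proof}

\begin{lemma}\label{lift}
Let $g\in S$ be a nonzero form, let $B$ be the image of $V$ in $S/(g)$, and
let $B_\La$ be the image of $V_\La$ modulo $g|_\La$. Suppose that
$\dim B_\La\leq r-1$. Then either $\dim B=\dim B_\La$, or $\dim B_\La=r-1$ and
$V$ has a common factor of degree at least $\deg g-1$.
\end{lemma}

\begin{proof}
Let $B_j$ be the restriction of $B$ to the generic subspace of dimension
$j-1$, and let $R$ be the coordinate ring of this subspace. Suppose
$\dim B>\dim B_\La$, and take the least $j\geq r$ with
$\dim B_{j+1}>\dim B_j$. Then $\dim B_j\leq r-1$.

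Work modulo $g$ in $j+1$ variables, with $h$ the generic linear form in these.
After extension of scalars $B_{j+1}$ contains a nonzero element $h^a\sigma$,
where $a\geq1$ and $\sigma$ is not divisible by $h$. By lemma \ref{diff} we
have $\sigma R_a\sus B_j$ in $R/(g)$. The annihilator of $\sigma\in R/(g)$ is
generated by a nonconstant factor $g'$ of $g$ in $R$. So
\[ r-1\geq\dim B_j\geq\dim(R/(g'))_a\geq\dim(R/(g'))_1\geq j-1. \]
Equality holds throughout. Thus $j=r$, the form $g'$ is linear, and it kills
$B_\La$. Hence $V_\La$ is divisible by $g/g'$, and we apply \ref{basic}.
\end{proof}

\begin{proof}[Proof of part a]
Let $V$ be admissible of excess $e<M(c)$. Then $e<\mu_\infty$ and
$e\leq r-1$, and $e=r-1$ implies $c\geq1$. We also have the following.
\begin{itemize}
\item[(i)] If $r\geq4$, then $e\leq D_n\leq\mu(0)$, and $e=D_n$ implies
$c\geq1$. Indeed, for $n=1$ we have $\mu(0)=D_1=\mu_\infty-1$, and for
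$n\geq2$ we have $D_n\geq r-1$.
\item[(ii)] If $r=3$, then $e\leq\min\{2,n,c\}$.
\end{itemize}

Over the field of definition of $\La$ choose $U=\spn(h^np)\sus V_\La$. Let
$e'$ be its excess, and let $g_\La=\gcd U$ have degree $m-c'$. By theorem
\ref{rank} we have $c'\leq c$. If $U=V_\La$, then $V$ itself has a common
factor of degree $m-c'$ and we are done. So assume $e'<e$. Then theorem
\ref{rank} gives $c'=0$ if $r\geq4$, by (i), and $c'\leq e'$ if $r=3$, by
(ii).

We may take $\Ga$ to be the hyperplane $h=0$ of $\La$. By lemma \ref{adm} the
form $p|_\Ga$ is nonzero, and by lemma \ref{diff} it lies in the space $C$ of
lemma \ref{colon}. That lemma applies with our $e$, by (\ref{revlex}). Let
$f_\Ga=\gcd C$ have degree $m-\delta$. If $r\geq4$ and $\delta\geq1$, we get
$\delta=1$, $e=D_n$ and a common factor of $V$ of degree at least
$m-1\geq m-c$. If $r=3$ we get $\delta\leq e$, and $\delta=e$ gives a common
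factor of $V$ of degree at least $m-e\geq m-c$. Two cases remain:
\[ c'=\delta=0,\qquad\text{or}\qquad r=3,\ \ e=2\leq c,\ \ c'\leq1,\ \
\delta\leq1 . \]

Both $g_\La|_\Ga$ and $f_\Ga$ divide $p|_\Ga$, which has degree $m$. So the
form $g$ of lemma \ref{glue} satisfies
\[ \deg g\geq m-c'-\delta\geq m-c. \]
Since $g|_\La$ divides $U$, lemma \ref{lift} applies, with
$\dim B_\La\leq e-e'$. If $\dim B=\dim B_\La$, the restriction of
$V\cap(g)$ to $\La$ is $V_\La\cap(g|_\La)$. This contains $U$, so $V\cap(g)$
is the required admissible subspace. Otherwise $e=r-1$ and $e'=0$, so $c\geq1$
and $c'=0$. Then $V$ has a common factor of degree at least $m-\delta-1$,
which is at least $m-c$ in both cases.

Finally, let $c=0$ and allow $s\geq r$. The subspace obtained is $pU'$ with
$\deg p\geq m$. Since it is admissible, $\deg p=m$ and
$\gin U'\supseteq W^n$. Let $W_n\sus U'$ be a subspace which restricts
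isomorphically onto the forms of degree $n$ on some $\PP^{r-1}$. It then does
so on a general one, and $\gin W_n=W^n$.
\end{proof}

\begin{proof}[Proof of part b]
If $M(c)=\mu(c)$, take the example of section 5 in the variables
$x_1,\ldots,x_r$. Suppose that $M(c)<\mu(c)$. Put $a=1$ if $c=0$, and $a=m\geq2$
otherwise. Let $f=x_2^{n+a-1}$, let $T$ be the span of the monomials of $W^n$
other than $x_1^n$, and let
\[ V_0=x_1^aT+fW+k\,(x_1^{n+a}+fx_{r+1}). \]
This space has no common factor.

On a general $\La$ the variables $x_1,\ldots,x_r$ are coordinates and
$x_{r+1}$ is a general element $\ell$ of $W$. So $V_0$ restricts isomorphically
onto $x_1^aW^n+fW$. Hence $V_0$ is admissible, with $a$ in place of $m$. Its
excess is $r-1$ if $a=1$ and $r$ otherwise, that is, $M(c)$.

As $M(c)<\mu_\infty$, lemma \ref{adm} shows that the restriction of any
admissible subspace contains $x_1^aW^n$. Such a subspace therefore contains
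$x_1^aT$ and the forms $x_1^{n+a}+f(x_{r+1}-\ell)$ for general $\ell$. These
span $V_0$. So $V=x_1^{m-a}V_0$ has no proper admissible subspace, and its
greatest common divisor has degree $m-a<m-c$.
\end{proof}

\section{The question of Fl{\o}ystad and Stillman}

Let $s=r=3$. By strong stability, $V$ is admissible of excess one exactly when
\begin{equation}\label{one}
\gin V=S_nx_1^m+k\,x_1^{m-1}x_2^{n+1}.
\end{equation}
These are the spaces discussed at the end of \cite{FS}.

\begin{theorem} Let $n\geq2$. Then $V\sus S_{n+m}$ satisfies (\ref{one}) if
and only if it is of one of the following two types.
\begin{itemize}
\item[1.] $V=S_np+kf$, where $0\neq p\in S_m$ and $p$ does not divide $f$.
\item[2.] In suitable coordinates $V=gV_0$, where $0\neq g\in S_{m-1}$ and
$V_0$ is spanned by the monomials of degree $n+1$ in which the exponent of
$x_1$ is different from $1$.
\end{itemize}
No space is of both types.
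\end{theorem}

\begin{proof}
A space of type 1 is admissible of excess one. So is a space of type 2, since
$V_0=\spn(h^n((n+1)x_1t_1-h))$ has codimension $n+1$ in $S_{n+1}$. By lemma
\ref{adm} it has no proper admissible subspace, so it is not of type 1.

Conversely assume (\ref{one}), and suppose that $V$ is not of type 1. Write
$V\supseteq g\spn(h^np)$, where $p$ has no nonconstant factor in $x$ alone or
in $t$ alone. Then $p$ has positive degree in both sets of variables. By
theorem \ref{rank} the inclusion is an equality, and since $\mu(1)=2$ the
biform $p$ is linear in $x$. By symmetry it is linear in $t$.

Since $1<(n+1)/2$, lemma \ref{horizontal} shows that the divisor of $p|_I$ has
no horizontal component. It is therefore the sum of the preimages of a line in
the plane and a line in the dual plane. These lines are unique and so are
defined over $k$. Hence $p=\ell(x)\ell'(t)-\lambda h$ with $\lambda\neq0$, and
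$V/g$ is the image of the operator $\ell\,\ell'(\pd)-(n+1)\lambda$ on
$S_{n+1}$. Its kernel must have dimension $n+1$, so $\ell\,\ell'(\pd)$ is not
nilpotent. After scaling $p$ and changing coordinates we may thus assume
$\ell\,\ell'(\pd)=x_1\pd_1$. The eigenvalue $j$ of $x_1\pd_1$ on $S_{n+1}$ has
multiplicity $n+2-j$. So $(n+1)\lambda=1$, and $V$ is of type 2.
\end{proof}

For instance, in the case $m=n=2$ left open in \cite{FS}, the space of
quartics
\[ x_1\cdot(x_1^3,\ x_1^2x_2,\ x_1^2x_3,\ x_2^3,\ x_2^2x_3,\ x_2x_3^2,\ x_3^3) \]
satisfies (\ref{one}) but has no subspace $S_2p$.

\parg We end by noting that the passage to subspaces is unavoidable. For a
factor of all of $V$, the condition from \cite{FS} recalled in the
introduction cannot be weakened. Let $s\geq3$, and let $T\sus x_1^mS_n$ be a
strongly stable space which contains $x_1^mx_2^n$ but not
$x_1^mx_2^{n-1}x_3$. The monomials of $T$ other than $x_1^mx_2^n$ span a
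strongly stable space $T'$. For a general form $f$ the space $V=T'+kf$ has no
common factor, and $\gin V$ consists of $T'$ and one more monomial. The
restriction of $V$ to a general line has dimension $n+1$, so this monomial is
$x_1^mx_2^n$. Thus $\gin V=T$.

\end{document}
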